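# Stimulated All-Optical Depletion of Dark Excitons from a Quantum Dot beyond the Radiative Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark excitons can be removed from a semiconductor quantum dot by pumping them through an excited biexciton, but about half of the attempts end in a spin-blockaded state that must radiate before the next attempt. We prove that this limits the depletion time constant to at least 0.74 ns in the dots studied so far, for every power and shape of the pump. We then give an exactly solvable continuous-wave scheme that removes the limit without a magnetic field. Its rate approaches $2\kappa/5$, where $\kappa$ is the spin-flip relaxation rate of the excited biexciton, independently of the radiative lifetime. We also prove that no time-dependent driving of the same levels exceeds $2\kappa/3$. For an assumed biexciton relaxation time of 25 ps, the scheme removes 99.9% of the dark population in 0.96 ns, whereas any pump pulse alone needs at least 4.8 ns. The results are analytical and have not been tested experimentally.

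---

A semiconductor quantum dot (QD) emits on demand only if it is empty when the trigger pulse arrives. A bright exciton (BE) recombines within about a nanosecond. A dark exciton (DE), whose electron and hole spins are parallel, can block the QD for about a microsecond [1,2].

Schmidgall *et al.* [3] removed the DE by pumping it into an excited biexciton that sometimes relaxes with a spin flip. They observed more than 95% depletion with 20 ns pulses, and reported similar performance down to 3 ns. Their method has been used in sources of cluster states [4] and of entangled photon pairs, most recently in 2026 [5]. Its speed matters: at a repetition rate of 76 MHz, incomplete depletion lowered the DE initialization fidelity to 0.78 [4]. Coherent control of the DE with chirped or detuned pulses has also been proposed [6,7] and demonstrated [8]. Those schemes need a magnetic field to mix dark and bright states.

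Here, we show that the method of Ref. [3] has a speed limit set by spontaneous emission, and we give a zero-field scheme that exceeds it. In its simplest form, the scheme applies the pump and probe frequencies of Ref. [3] simultaneously. We solve it at finite power, and we bound from above the rate of every other way of driving these levels.

Repumping a shelved population is a standard idea in atomic physics, and stimulated emission is already used to shorten the biexciton cascade in photon sources [9]. The speed of optical pumping has been studied for QD spins [10,11] and for $\Lambda$ systems [12]. To our knowledge, the scheme, its solution and the two limits derived below are new.

The relevant levels are spin doublets [1,3,13]:

- $D$ is the ground DE, and $D^*$ is the DE with an excited hole.
- $T$ is the spin-blockaded biexciton $XX^0_{T_{\pm3}}$.
- $A_1$ and $A_2$ are the electron-triplet, hole-triplet biexcitons reached from $D$ by resonances (ii) and (iii) of Ref. [3].

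We call these the dark levels, and write $m=1$ or $2$ for the number of $A$ levels that are pumped. Table I lists their decay channels.

**Table I.** Decay channels. The total nonradiative rate of $A_i$ is $\Gamma=\kappa+k$, and $0<\eta<1$.

| Channel | Rate | Value used in examples |
|---|---|---|
| $A_i\to XX^0$ (leaves the dark levels) | $\kappa=\eta\Gamma$ | $\eta=1/2$ [3] |
| $A_i\to T$ | $k=(1-\eta)\Gamma$ | $k=\kappa$ |
| $T\to D^*$ (radiative) | $\gamma$ | 3 ns$^{-1}$; measured lifetime $0.33\pm0.03$ ns [4] |
| $D^*\to D$ (phonon emission) | $h$ | 14 ns$^{-1}$; measured lifetime $0.07\pm0.01$ ns [4] |
| $A_i\to D^*$ (radiative) | $\gamma'$ | 3 ns$^{-1}$, assumed |

We give $A_1$ and $A_2$ equal rates, since the two resonances deplete similarly [3]. We represent their radiative decay by a single channel into $D^*$. With $\hbar=1$, the density matrix of the dark levels obeys

$$
\dot\rho=-i[H(t),\rho]-\frac{\kappa}{2}\{\Pi_A,\rho\}+\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big). \tag{1}
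$$

Here $\Pi_i$ projects on level $i$, and $\Pi_A=\sum_i\Pi_{A_i}$. The operators of a channel $i\to j$ with rate $w_{i\to j}$ satisfy

$$
\sum_\mu L_\mu^\dagger L_\mu=w_{i\to j}\Pi_i,\qquad \sum_\mu L_\mu L_\mu^\dagger=w_{i\to j}\Pi_j .
$$

They may therefore preserve or randomize the spin within the doublets. The lasers enter through $H(t)$. Heavy-hole optical transitions add or remove pairs with antiparallel spins, so we take $H$ to act only among the dark levels.

We write $p_i=\mathrm{Tr}\,\Pi_i\rho$ and $N=\mathrm{Tr}\,\rho$. If the lasers are turned off, $N$ is the largest DE population that can remain. The QD starts in $D$, with $N(0)=1$.

We first consider the pump alone, as in Ref. [3]. Then $H(t)$ acts only among $D$ and the $A$ levels, and is otherwise arbitrary. Let $\lambda_1$ be the smallest positive root of

$$
(1-\lambda/\Gamma)(1-\lambda/\gamma)(1-\lambda/h)=1-\eta. \tag{2}
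$$

It satisfies $\lambda_1<\eta\gamma$, and for every pump pulse

$$
N(t)\ge(1-\eta)\,e^{-\lambda_1t}. \tag{3}
$$

To prove this, set $v_*=(1-\lambda_1/h)^{-1}$ and $v_T=v_*(1-\lambda_1/\gamma)^{-1}$, so that $1\le v_*\le v_T$. The quantity $U=p_D+p_A+v_*p_{D^*}+v_Tp_T$ is unaffected by $H$. Equation (2) gives $kv_T=\Gamma-\lambda_1$, and therefore

$$
\dot U=\big[-\Gamma+kv_T+\gamma'(v_*-1)\big]p_A+\gamma(v_*-v_T)p_T+h(1-v_*)p_{D^*}\ge-\lambda_1U .
$$

Since $U(0)=1$, $N\ge U/v_T$ and $1/v_T\ge1-\eta$, Eq. (3) follows. For the values in Table I, $1/\lambda_1>0.74$ ns even when $\Gamma\to\infty$. The delay arises in $T$, which the pump does not address.

The remedy is to drive $T$ as well, using transitions that have already been observed. We consider two arrangements:

$$
\text{two colors:}\quad T\leftrightarrow D\leftrightarrow A_2,\qquad\quad
\text{full chain:}\quad D^*\leftrightarrow T\leftrightarrow D\leftrightarrow A_+\leftrightarrow A_- .
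$$

The first uses the resonant pump together with a field on the $D$–$T$ line, which served as the probe in Ref. [3].

The second adds a field on the $T$–$D^*$ emission line and pumps both $A$ levels. The two pump components have equal Rabi frequencies $\Omega$ and opposite detunings $\pm\Delta$. In the basis $A_\pm=(A_1\pm A_2)/\sqrt2$, they couple $D$ to $A_+$ with strength $\Omega/\sqrt2$, and $A_+$ to $A_-$ with strength $\Delta$.

All fields are linearly polarized, so they drive both spin states equally and the spin can be traced out. We assume for now that each field drives only its own transition, and neglect the splittings within the doublets.

Number the sites of either chain $j=0,\dots,n$ from the left. In the rotating frame, with a suitable choice of phases,

$$
H=i\sum_{j=1}^n g_j\big(|j\rangle\langle j-1|-|j-1\rangle\langle j|\big),\qquad g_0=g_{n+1}=0 .
$$

A resonant link has Rabi frequency $2g_j$. Let $\Gamma_j$ be the total decay rate of site $j$, and let $\bar\Gamma_j=(\Gamma_{j-1}+\Gamma_j)/2$. Define $c_j=2\,\mathrm{Re}\,\rho_{j-1,j}$ and $q_j=2\,\mathrm{Re}\,\rho_{j-1,j+1}$. Equation (1) becomes

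$$
\begin{aligned}
\dot p_j&=g_jc_j-g_{j+1}c_{j+1}-\Gamma_jp_j+\sum_iw_{i\to j}\,p_i,\\
\dot c_j&=2g_j(p_{j-1}-p_j)+g_{j-1}q_{j-1}-g_{j+1}q_j-\bar\Gamma_jc_j .
\end{aligned}\tag{4}
$$

The $q_j$ cancel in the sum $\sum_jg_j\dot c_j$. We therefore correct a weighted population by this sum, a device familiar from hypocoercivity estimates [14]:

$$
V=\sum_ix_ip_i-s\sum_{j=1}^ng_jc_j=\mathrm{Tr}\,X\rho,\qquad x_D=1,\quad s>0 .
$$

The first sum runs over all dark levels. The matrix $X$ has diagonal entries $x_i$ and off-diagonal entries $-sg_j$.

Insert Eq. (4) into $\dot V+\lambda V$. The coefficients of $c_j$ and $p_j$ vanish when, respectively,

$$
x_j=x_{j-1}-s(\bar\Gamma_j-\lambda), \tag{5}
$$

$$
2s\,(g_{j+1}^2-g_j^2)=r_j,\qquad r_j\equiv(\lambda-\Gamma_j)x_j+\sum_iw_{j\to i}\,x_i . \tag{6}
$$

In the two-color scheme $D^*$ is not driven, and its coefficient vanishes for $x_{D^*}=h/(h-\lambda)$.

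These equations are a design rule. Equation (5) fixes the weights. The condition $\sum_jr_j=0$ relates $s$ to $\lambda$. Equation (6) then gives the fields,

$$
g_j^2=\frac1{2s}\sum_{i<j}r_i .
$$

With these fields, $V(t)=e^{-\lambda t}$ exactly. If the eigenvalues of $X$ lie between $x_{\min}>0$ and $x_{\max}$, then $x_{\min}N\le V\le x_{\max}N$, and so

$$
\frac{e^{-\lambda t}}{x_{\max}}\le N(t)\le\frac{e^{-\lambda t}}{x_{\min}}\qquad\text{for all }t\ge0. \tag{7}
$$

It remains to show that solutions exist. At $s=0$ all weights on the chain equal one, and $\sum_jr_j=0$ reduces to

$$
\text{two colors:}\quad 3\lambda+\frac{(\gamma+\gamma')\lambda}{h-\lambda}=\kappa,\qquad\quad
\text{full chain:}\quad\lambda=\frac{2\kappa}{5}. \tag{8}
$$

The first equation has exactly one root in $(0,h)$. In both cases $\partial_\lambda\sum_jr_j>0$, so the root persists for small $s$ and shifts by $O(s)$.

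The partial sums of the $r_j$ are positive at $s=0$. For two colors they are $\lambda+\gamma\lambda/(h-\lambda)$ and $2\lambda+\gamma\lambda/(h-\lambda)$. For the full chain they are $\lambda$, $2\lambda$, $3\lambda$ and $3\lambda/2$. Hence the $g_j$ are real for small $s$. Moreover $sg_j=O(\sqrt s)$, so $X$ is positive.

The rates in Eq. (8) are therefore approached with a correction inversely proportional to the laser intensity. The limiting rate of the full chain contains neither a radiative lifetime nor the hole relaxation time.

We next ask how much more could be gained by pulse shaping, chirping or any other modulation. Let $H(t)$ be an arbitrary Hamiltonian on the dark levels, including their spins. Define

$$
\lambda_*=\frac{m\kappa}{m+1},\qquad \frac1\alpha=1+\frac{\kappa}{(m+1)k},\qquad \beta=(1-\alpha)\,\alpha^{\alpha/(1-\alpha)} .
$$

Suppose that $h$ and $\gamma+m\gamma'$ are both at most $\lambda_*/\beta$. For $m=2$ and $\eta=1/2$ we have $\alpha=3/4$ and $\beta=27/256$, so with Table I this holds whenever $\kappa\ge2.3$ ns$^{-1}$. Then an initially unpolarized DE obeys

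$$
N(t)\ge(m+3)^{1-1/\alpha}\,e^{-\lambda_*t}. \tag{9}
$$

The proof follows the eigenvalues of $\rho$, which $H$ cannot change, as in the theory of optimal cooling [15]. Consider $F=\mathrm{Tr}\,\rho^\alpha$. We may assume $\rho>0$: adding a small multiple of the identity to $\rho(0)$ makes $\rho(t)$ positive definite at all times, and the addition is removed at the end by continuity. Then

$$
\dot F/\alpha=\mathrm{Tr}\,\rho^{\alpha-1}\dot\rho ,
$$

and the Hamiltonian term vanishes. Put $f_i=\mathrm{Tr}\,\Pi_i\rho^\alpha$, so that $F=\sum_if_i$.

Let $\rho=\sum_a\pi_a|a\rangle\langle a|$. A channel $i\to j$ of rate $w$ contributes to $\dot F/\alpha$ the amount

$$
\sum_{a,b}M_{ba}\,\pi_a\pi_b^{\alpha-1}-wf_i,\qquad M_{ba}=\sum_\mu|\langle b|L_\mu|a\rangle|^2 .
$$

The marginals of $M$ are $\sum_bM_{ba}=w\langle a|\Pi_i|a\rangle$ and $\sum_aM_{ba}=w\langle b|\Pi_j|b\rangle$. For any $y>0$, the weighted inequality of arithmetic and geometric means gives

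$$
\alpha\,\pi_a\pi_b^{\alpha-1}+(1-\alpha)\,y^{1/(1-\alpha)}\pi_b^\alpha\ge y\,\pi_a^\alpha .
$$

The contribution of the channel is thus at least

$$
w\Big[\Big(\frac y\alpha-1\Big)f_i-\frac{1-\alpha}{\alpha}\,y^{1/(1-\alpha)}f_j\Big]. \tag{10}
$$

For each channel $A_i\to T$ we take $y=1$, and expression (10) equals $\kappa(f_{A_i}-f_T)/(m+1)$. The loss term of Eq. (1) contributes $-\kappa f_{A_i}$. Summed over $i$, these terms give $-\lambda_*(f_T+\sum_if_{A_i})$.

For the remaining channels we take $y=\alpha$, and expression (10) equals $-w\beta f_j$. These channels end in $D$ or $D^*$, so by our assumption they total at least $-\lambda_*(f_D+f_{D^*})$.

Hence $\dot F\ge-\alpha\lambda_*F$. Initially $F=2^{1-\alpha}$. The space has dimension $2(m+3)$, so concavity gives $F\le[2(m+3)]^{1-\alpha}N^\alpha$. Combining these three statements proves Eq. (9).

The constant $\lambda_*$ is attained when $\gamma=\gamma'=0$. A $\pi$ pulse first moves the DE into an $A$ level. Three $\pi$ pulses, on $D$–$A_i$, $D$–$T$ and $D$–$A_i$, exchange the populations of $T$ and $A_i$ and leave $D$ empty. Such exchanges can permute $T$ and the $A$ levels cyclically. In the limit of rapid cycling, all the population spends a fraction $m/(m+1)$ of the time in an $A$ level, and $N=e^{-\lambda_*t}$.

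For $m=2$, the best possible depletion rate within the model therefore satisfies

$$
\tfrac25\,\kappa\;\le\;\lambda_{\rm opt}\;\le\;\tfrac23\,\kappa . \tag{11}
$$

The upper bound does not cover schemes that couple dark and bright states directly, through a magnetic field [6–8] or the weak residual dipole of the DE [2].

Numerical values require $\Gamma$, which Ref. [3] does not report. A rough estimate is possible. A saturating pump shares the population equally between $D$ and $A$, which replaces $\Gamma$ by $\Gamma/2$ in Eq. (2) if $\gamma'$ is neglected. A depletion of 95% in 3 ns corresponds to $\lambda\approx1$ ns$^{-1}$, and this suggests $1/\Gamma\lesssim0.1$ ns. Table II therefore covers a range of values. Across it, the full chain is 1.7 to 15 times faster than the best conceivable pump pulse.

**Table II.** Depletion time constants $1/\lambda$, in ps.

| | $1/\Gamma=100$ ps | 25 ps | 10 ps |
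|---|---|---|---|
| Any pump pulse alone, lower bound, Eq. (2) | 868 | 774 | 757 |
| Two colors, strong drive, Eq. (8) | 696 | 185 | 95 |
| Full chain, strong drive, Eq. (8) | 500 | 125 | 50 |
| Any driving, lower bound, Eq. (9) | 300 | 75 | 30 |

Moderate fields suffice. Take $1/\Gamma=25$ ps, with rates in ns$^{-1}$ and $s$ in ns.

For two colors, choose $\lambda=5$. Equations (5) and (6) give

$$
x=(1-3.5s,\;1,\;1-16.5s),\qquad x_{D^*}=\tfrac{14}{9},\qquad r=\big(\tfrac{20}3-7s,\;5,\;-\tfrac{40}3+557s\big).
$$

Thus $s=1/330$ and $g=(33.1,\,43.8)$. The Rabi energies are 44 µeV on the $D$–$T$ line and 58 µeV on the pump line. Gershgorin's theorem gives $x_{\min}\ge0.766$, so $N\le1.31\,e^{-5t}$.

For the full chain, choose $\lambda=7.5$. Then

$$
\begin{aligned}
x&=(1-5s,\;1-6s,\;1,\;1-14s,\;1-49.5s),\\
r&=(7.5+32.5s,\;\;7.5-42s,\;\;7.5,\;\;-12.5+362s,\;\;-12.5+1622.25s).
\end{aligned}
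$$

Thus $s=1.266\times10^{-3}$ and $g=(54.6,\,76.9,\,94.2,\,64.2)$. The Rabi energies are 72 µeV on $T$–$D^*$, 101 µeV on $D$–$T$ and 88 µeV on each pump line, with $\Delta=42$ µeV. Here $x_{\min}\ge0.78$ and $x_{\max}\le1.22$, so $N\le1.29\,e^{-7.5t}$.

The $D$–$T$ line is weak, but the 8 ps $\pi$ pulse applied to it in Ref. [3] already had a mean Rabi energy of about 260 µeV. Table III gives the resulting depletion times.

**Table III.** Time needed to remove a given fraction of the dark population, for $1/\Gamma=25$ ps.

| | 95% | 99.9% |
|---|---|---|
| Any pump pulse alone | $\ge1.7$ ns | $\ge4.8$ ns |
| Two colors, fields above | $\le0.66$ ns | $\le1.44$ ns |
| Full chain, fields above | $\le0.44$ ns | $\le0.96$ ns |
| Any driving | $\ge0.18$ ns | $\ge0.47$ ns |

The same function $V$ controls imperfections. Let $\delta H(t)$ describe amplitude errors, spectral diffusion and fine-structure splittings. Let Hermitian Lindblad operators $K_l$ describe pure dephasing. Together they add to $\dot V$ the expectation value of

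$$
i[\delta H,X]-\tfrac12\sum_l[K_l,[K_l,X]] .
$$

Subtracting $(x_{\max}+x_{\min})/2$ from $X$ leaves these commutators unchanged. The norm of the added operator is therefore at most $(x_{\max}-x_{\min})\,\xi$, where $\xi=\sup_t\|\delta H\|+\sum_l\|K_l\|^2$. A flux $\phi(t)$ into the dark levels adds at most $x_{\max}\phi$ to $\dot V$. Integration gives

$$
N(t)\le\frac1{x_{\min}}\Big[e^{-\lambda't}+x_{\max}\int_0^t\phi(t')\,e^{-\lambda'(t-t')}dt'\Big],\qquad
\lambda'=\lambda-\Big(\frac{x_{\max}}{x_{\min}}-1\Big)\xi . \tag{12}
$$

In the full-chain example the coefficient of $\xi$ is below 0.57, and it decreases inversely with the field amplitude. As long as $\lambda'>0$, these errors slow the depletion but leave no residual population.

A residual population can come from $\phi$, for instance if the lasers excite bright states that then relax into $T$. Its size depends on the spectrum of the particular QD, and we have not evaluated it. Tables II and III assume $\xi=\phi=0$.

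Finally, the population that leaves the dark levels still has to emit the $XX^0$–$X^0$ cascade, with lifetimes $\tau_{XX}=270$ ps and $\tau_X=470$ ps [3]. We take this cascade to be undisturbed by the lasers. If it starts at time $t_0$, it is unfinished at time $t$ with probability at most $b\,e^{-(t-t_0)/\tau_X}$, where $b=\tau_X/(\tau_X-\tau_{XX})=2.35$. The exit time $t_0$ has survival function $N$. For $\lambda\tau_X>1$, averaging with Eq. (7) gives

$$
1-P_{\rm empty}(t)\le b\Big[1+\frac{1}{x_{\min}(\lambda\tau_X-1)}\Big]e^{-t/\tau_X}. \tag{13}
$$

In the full-chain example the right side is below $3.6\,e^{-t/\tau_X}$. The QD is then empty with probability 99.9% after 3.9 ns, before any pump pulse alone could have reduced even the dark population to that level. The gain for complete emptying is smaller than for DE removal, because the bright cascade is now the slowest step. That step can be shortened separately, by the Purcell effect or by phonon-assisted stimulated emission [16].

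In conclusion, we have shown that DE depletion by a pump alone is limited by the radiative decay of the spin-blockaded biexciton, and that driving this biexciton removes the limit. The scheme needs no magnetic field, acts on both DE spin states, and uses only transitions that have already been observed. Within the model of Eq. (1), its strong-drive rate is at least 60% of the best achievable by any driving of these levels. The two-color version can be tested by overlapping the pump of Ref. [3] with a nanosecond pulse at the probe frequency. Through Eq. (8), that experiment would also measure $\kappa$.
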